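# Uniform-in-time Jaynes-Cummings limit and non-Gaussian stationary states in open quantum central spin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An open central spin system whose coupling scales with the inverse square root of the bath size $N$ is expected to behave, for large $N$, as a dissipative Jaynes-Cummings model. This correspondence has been derived for the dynamical generator. For the dynamics itself, it has been obtained only at fixed times and under unverified regularity assumptions. Here, we prove it without these assumptions. For a polarized bath at nonzero temperature, every polynomial correlation function of the central spin and of the bath fluctuations is reproduced with an error of order $1/N$, uniformly in time and at stationarity. This rate is optimal. The couplings, frequencies and rates may differ from spin to spin, and the central spin need not be dissipative. We also prove that the Liouvillian gap stays open as $N\to\infty$, and that the stationary fluctuations are non-Gaussian for almost all parameters of the central spin.

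---

Large quantum systems with collective interactions often admit a simple effective description. In the mean-field regime, such descriptions rest on rigorous results [1,2], which now include explicit finite-size errors [3]. Less is known when the relevant degrees of freedom are quantum fluctuations [4], especially at the long times that matter in driven-dissipative settings.

Central spin systems, which model quantum dots and color centers [5,6], are a basic example. With a coupling $g\sim1/\sqrt N$ to $N$ bath spins, numerics show that mean-field theory misses their stationary state [7]. Carollo [8] explained this by proving that the generator converges, on monomials, to that of an open Jaynes-Cummings model. The convergence of the dynamics at fixed time was deduced from two further assumptions, (A1) and (A2) of Ref. [8], which concern the Taylor series in time and its exchange with the limit $N\to\infty$. An error decaying as $1/N$ over a finite time window, and the non-Gaussianity of the stationary Jaynes-Cummings state, were observed numerically. For Hamiltonian reservoirs of identical constituents, Fantechi and Merkli [9] later proved that the reduced state converges at each fixed time. Neither work gives an error bound for the evolution, or shows that the limits $N\to\infty$ and $t\to\infty$ commute. The latter is delicate: in general, even a uniform spectral gap does not guarantee it [10].

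In this paper, we prove that the Jaynes-Cummings description has an error $O(1/N)$ uniformly over $t\in[0,\infty]$. We first show that the spin system relaxes at a rate independent of $N$. We then use this to control the effect of splitting one bath spin into two more weakly coupled ones. Repeated splitting turns each spin into a bosonic mode, at a total cost that does not grow with time. Complete proofs are in the Supplemental Material (SM).

**Central spin system.—** A central spin-$1/2$, with operators $\tau_j$, is coupled to $N$ bath spins, with operators $\sigma^{(k)}_j$. The Hamiltonian is

$$
H=H_\tau+\sum_k\frac{\omega_k}{2}\sigma_z^{(k)}+H_{\rm int},\qquad H_{\rm int}=\sum_k g_k\big(\tau_+\sigma_-^{(k)}+\tau_-\sigma_+^{(k)}\big), \tag{1}
$$

with real $g_k$ and $H_\tau=\sum_j d_j\tau_j$. Observables evolve with

$$
\mathcal L=i[H,\cdot\,]+\gamma_\downarrow\mathcal W_{\tau_-}+\gamma_\uparrow\mathcal W_{\tau_+}+\sum_k\Big(\Gamma^k_\downarrow\mathcal W_{\sigma_-^{(k)}}+\Gamma^k_\uparrow\mathcal W_{\sigma_+^{(k)}}\Big), \tag{2}
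$$

where $\mathcal W_J[X]=J^\dagger XJ-\{J^\dagger J,X\}/2$. We write $\Phi_t$ for the Schrödinger-picture dual of $e^{t\mathcal L}$, and set

$$
\Gamma_k=\Gamma_\uparrow^k+\Gamma_\downarrow^k,\qquad p_k=\Gamma_\uparrow^k/\Gamma_k,\qquad q_k=1-p_k,\qquad \varepsilon_k=q_k-p_k .
$$

The uncoupled bath is stationary in $\Omega=\bigotimes_k\Omega_k$, where $\Omega_k={\rm diag}(p_k,q_k)$.

We fix a unit of rate and a number $b\ge1$, and use two hypotheses:

- **(H1)** The quantities $\|H_\tau\|$, $\gamma_{\uparrow,\downarrow}$, $|\omega_k|$, $\Gamma^k_\downarrow$ and $\sum_kg_k^2$ are at most $b$, and $\Gamma_\downarrow^k-\Gamma_\uparrow^k\ge1/b$.
- **(H2)** $\Gamma^k_\uparrow\ge1/b$ and $\sum_kg_k^2\ge1/b$.

The *homogeneous model* of Ref. [8] has $g_k=g_0/\sqrt N$, $\omega_k=0$, and common rates $\Gamma_\uparrow<\Gamma_\downarrow$. For a suitable $N$-independent $b$, it satisfies (H1), and also (H2) whenever $g_0\ne0$ and $\Gamma_\uparrow>0$. An inverted bath is covered by flipping all spins.

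**Correlations of the bath spins.—** The central spin perturbs each bath spin only weakly. We measure this with the centered operators $x_\pm=\sigma_\pm$ and $x_z=\sigma_+\sigma_--p$. A *word* $\alpha$ is a set $S$ of bath sites, each carrying a label $+$, $-$ or $z$. Let $x_\alpha$ be the corresponding product, and define

$$
Y_\alpha(\rho)={\rm Tr}_S(x_\alpha\rho).
$$

This is an operator on the central spin and on the bath spins outside $S$. It resembles the auxiliary operators of hierarchical equations of motion [11], except that the remaining bath is not traced out.

Put $\kappa=1/(2b)$ and choose positive weights $w_k\ge4|g_k|/\kappa$. We use the norm

$$
\|\rho\|_w=\max_\alpha\frac{\|Y_\alpha(\rho)\|_1}{w_\alpha},\qquad w_\alpha=\prod_{k\in S}w_k . \tag{3}
$$

The empty word is included, so that $\|\rho\|_w\ge\|\rho\|_1$.

**Lemma 1.** *Assume (H1) and $\max_k|g_k|\le\kappa/8$. For every operator $\rho$,*

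$$
\|\Phi_t\rho\|_w\le\max\big\{\|\rho\|_1,\;e^{-\kappa t/2}\|\rho\|_w\big\}.
$$

The proof is in SM, Sec. I.

**Size-independent relaxation.—** Lemma 1 does not exclude that information survives by passing back and forth between the central spin and the bath. The next result does.

**Proposition 1.** *Assume (H1), (H2) and $\sum_kw_k^2\le B$. There are $g_*,\lambda>0$, depending only on $b$ and $B$, such that for $\max_k|g_k|\le g_*$*

$$
\|\Phi_t\Delta\|_w\le2e^{-\lambda t}\|\Delta\|_w\qquad\text{for all traceless }\Delta .
$$

*In particular, the stationary state $\rho_\infty$ is unique, and all nonzero eigenvalues of $\mathcal L$ have real part at most $-\lambda$.*

*Outline of the proof (SM, Sec. II):* A weak drive on all bath spins produces a strong field on the central spin. We choose this field so that it dynamically decouples the central spin [12] while the bath relaxes, and then depolarizes it. At nonzero temperature, the bath dissipator contains white-noise fields. These imitate the drive at an $N$-independent cost, by the Cameron-Martin theorem [13]. The resulting Doeblin-type estimate is combined with Lemma 1, in the spirit of Harris' theorem [14].

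**Emergent dynamics at all times.—** The emergent generator $\tilde{\mathcal L}$ is obtained by assigning a mode $a_k$ to each bath spin. We replace $\sigma_-^{(k)}$ by $\sqrt{\varepsilon_k}\,a_k$ in $H_{\rm int}$, and $\omega_k\sigma_z^{(k)}/2$ by $\omega_ka_k^\dagger a_k$. The bath dissipator becomes

$$
\sum_k\varepsilon_k^{-1}\big(\Gamma_\downarrow^k\mathcal W_{a_k}+\Gamma_\uparrow^k\mathcal W_{a_k^\dagger}\big),
$$

and $\Omega$ becomes the thermal state $\tilde\Omega$ with occupations $p_k/\varepsilon_k$. If frequencies and rates do not depend on $k$, only the mode $a\propto\sum_kg_ka_k$ couples to the central spin. For the homogeneous model, this is the open Jaynes-Cummings model of Ref. [8].

To specify observables, choose positive numbers $v_k\ge|g_k|$ with $\sum_kv_k^2\le b$. A *collective operator* and its bosonic counterpart are

$$
O=\sum_k\big(f_k\sigma_-^{(k)}+f_k'\sigma_+^{(k)}+e_k\sigma_z^{(k)}\big),\qquad
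\tilde O=\sum_k\big(\sqrt{\varepsilon_k}\,(f_ka_k+f_k'a_k^\dagger)-e_k\varepsilon_k\big),
$$

where $|f_k|,|f_k'|\le v_k$ and $|e_k|\le v_k^2$. A *monomial* is a product $P=XO_1\cdots O_m$, with $X$ a central-spin operator of norm at most one. For any central-spin state $\varphi$ and monomials $P',P,P''$ of total degree $n$, we compare

$$
G(t)=\varphi\otimes\Omega\big(P'e^{t\mathcal L}[P]P''\big),\qquad \tilde G(t)=\varphi\otimes\tilde\Omega\big(\tilde P'e^{t\tilde{\mathcal L}}[\tilde P]\tilde P''\big). \tag{4}
$$

**Theorem 1.** *There are $v_*,C>0$, depending only on $b$ and $n$, such that the following holds whenever $\max_kv_k\le v_*$.*

*(i) Under (H1) and (H2), $G$ and $\tilde G$ converge exponentially as $t\to\infty$, and*

$$
\sup_{0\le t\le\infty}|G(t)-\tilde G(t)|\le C\sum_kv_k^4 . \tag{5}
$$

*(ii) Under (H1) alone, $|G(t)-\tilde G(t)|\le C(1+t)^4\sum_kv_k^4$.*

*Outline of the proof (SM, Sec. III):* We replace one spin by two copies with complex amplitudes $z_1,z_2$. By Proposition 1, the correlation function is bounded on a polydisc that depends on neither $N$ nor $t$. It is also symmetric, and even in each amplitude. Hence its values at $(v_k,0)$ and $(v_k/\sqrt2,v_k/\sqrt2)$ differ by $O(v_k^4)$. These errors are summable under repeated splitting, and the infinitely split bath is Gaussian. This combines Lindeberg's replacement method [15] with the doubling map known from the classical central limit theorem [16].

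For the homogeneous model, take $v_k=\sqrt{b/N}$ with $b\ge1/\varepsilon$. The operators $a_N=\sum_k\sigma_-^{(k)}/\sqrt{\varepsilon N}$, $a_N^\dagger$ and $\sum_k\sigma_z^{(k)}/N$ are then collective, so Eq. (4) contains all correlation functions considered in Ref. [8]. Part (ii) proves the conclusion of Corollary 1 there without (A1) and (A2), for all parameters. For $g_0\neq0$ and $\Gamma_\uparrow>0$, part (i) gives

$$
\sup_{0\le t\le\infty}|G(t)-\tilde G(t)|=O(1/N),
$$

so that the thermodynamic and long-time limits commute.

The rate cannot be improved. For $Q_N=\sum_k\sigma_x^{(k)}/\sqrt N$, one has $\Omega(Q_N^4)=3-2/N$, while the bosonic value is $3$. The same error occurs at stationarity if $H_\tau=0$ and $\gamma_\uparrow/\gamma_\downarrow=\Gamma_\uparrow/\Gamma_\downarrow$, because $\rho_\infty$ is then a product state with bath factor $\Omega$.

**Non-Gaussian stationary fluctuations.—** We can now make an exact statement about the stationary state of the spin system.

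**Theorem 2.** *Consider the homogeneous model with $g_0\ne0$ and $0<\Gamma_\uparrow<\Gamma_\downarrow$. The distribution of $Q_N$ in $\rho_\infty$ converges, as $N\to\infty$, to that of $Q=\sqrt\varepsilon(a+a^\dagger)$ in the stationary Jaynes-Cummings state. There is a constant $c$ such that*

$$
\big|e^{-s^2/2}\langle e^{sQ}\rangle\big|\le e^{c|s|}\qquad\text{for all }s\in\mathbb C . \tag{6}
$$

*Hence $Q$ is non-Gaussian whenever ${\rm Var}\,Q\ne1$. This is the case for all $(d_x,d_y,d_z,\gamma_\uparrow,\gamma_\downarrow)\in\mathbb R^3\times[0,\infty)^2$ outside a closed set of measure zero.*

The proof is in SM, Sec. IV. The value $1$ is the variance of the uncoupled bath. Thus the central spin cannot change the stationary variance of $Q$ without making it non-Gaussian. The equal-temperature example above shows that the exceptional set is not empty.

**Further bounds and extensions.—** Three further results are proved in SM, Sec. V.

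First, let $\mathcal R_t$ and $\tilde{\mathcal R}_t$ be the reduced dynamical maps of the central spin in the two models. Then

$$
\|\mathcal R_t-\tilde{\mathcal R}_t\|_\diamond\le\frac83\,t^4\sum_kg_k^4 . \tag{7}
$$

This holds for every $N$, all couplings, and all rates, including zero. It only requires each $\Omega_k$ to be a stationary diagonal state with $\varepsilon_k>0$.

Second, Theorem 1 extends to multi-time functions, in which finitely many central-spin operators are inserted at intermediate times.

Third, if $\gamma_\uparrow,\gamma_\downarrow\ge1/b$, the polarization condition in (H1) can be replaced by $1/b\le\Gamma^k_{\uparrow,\downarrow}\le b$. This covers unpolarized baths. Each spin is then represented by two modes, as in Ref. [9].

**Discussion.—** The Jaynes-Cummings model thus describes the full relaxation of the central spin system, including its stationary state. Under (H1) and (H2), the gap cannot close as $N\to\infty$. The dissipative phase transition of Ref. [6] belongs to a different scaling regime.

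Our results have two limitations. For a bath at exactly zero temperature, $\Gamma_\uparrow=0$, we obtain only the time-dependent bounds of Theorem 1(ii) and Eq. (7). Moreover, the constants in Eq. (5) and Proposition 1 come from a rare-event argument, and are not meant as practical numerical estimates.

Finally, we compare with related results. The emergent generator is due to Ref. [8] and rests on the quantum central limit theorem [4]. That many weakly coupled constituents act as a harmonic bath has long been understood from the suppression of each higher cumulant [17] (see also Ref. [18]). Ref. [9] proves this for more general constituents and couplings than ours, at fixed time and without stating a rate. The last step in the proof of Theorem 1 adapts its Dyson-series argument. What is new here is the optimal error bound valid at all times, the size-independent relaxation, and the proof of stationary non-Gaussianity.

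---

# SUPPLEMENTAL MATERIAL

We use throughout that quantum channels contract the trace norm of every operator, Hermitian or not.

## I. Behavior of bath-spin correlations

We prove Lemma 1 in a form that allows for a drive, since this is needed in Sec. II. Let $u(t)$ be a smooth complex function on a bounded time interval, with $u(0)=0$. Define

$$
\mu_k=\frac{\Gamma_k}{2}+i\omega_k,\qquad \theta_k=\frac{g_k\,u}{\sum_lg_l^2},\qquad h_k=\frac{i(\dot\theta_k+\mu_k\theta_k)}{\varepsilon_k}.
$$

We add $\sum_k(h_k\sigma_+^{(k)}+\bar h_k\sigma_-^{(k)})$ to $H$. In the definitions of $Y_\alpha$ and $\|\cdot\|_w$, we now use $x_-=\sigma_--\theta_k(t)$ and $x_+=x_-^\dagger$, with $x_z$ unchanged.

The undriven case is $u=0$, with $\theta_k=h_k=0$. For $u\neq0$ we assume (H2). Then $|\theta_k|,|h_k|\le C_u|g_k|$, where $C_u$ denotes constants that depend only on $b$ and $u$.

*Proof of Lemma 1:* Consider one site and drop its index. The single-spin generator, together with the explicit time derivative, acts as

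$$
x_-\mapsto-\mu x_-+2ihx_z,\qquad x_z\mapsto-\Gamma x_z+i\bar h(x_-+\theta)-ih(x_++\bar\theta).
$$

The choice of $h$ cancels the constant term in the first expression.

For the coupling, let $\mathcal K(x)=-ig\,{\rm Tr}_k\big(x[\tau_+\sigma_-+\tau_-\sigma_+,\rho]\big)$. Write $Y={\rm Tr}_k\rho$, $Y_z={\rm Tr}_k(x_z\rho)$ and $Z_\pm={\rm Tr}_k(\sigma_\pm\rho)$. Multiplying out the Pauli matrices gives

$$
\begin{aligned}
\mathcal K(\sigma_-)&=-ig\,[\tau_-(qY-Y_z)-(pY+Y_z)\tau_-],\\
\mathcal K(\sigma_+)&=-ig\,[\tau_+(pY+Y_z)-(qY-Y_z)\tau_+],\\
\mathcal K(x_z)&=-ig\,[q\tau_-Z_++pZ_+\tau_--p\tau_+Z_--qZ_-\tau_+],\\
\mathcal K(1)&=-ig\,\big([\tau_+,Z_-]+[\tau_-,Z_+]\big).
\end{aligned}\tag{S1}
$$

We apply these identities to each site of a word, using $\mathcal K(x_-)=\mathcal K(\sigma_-)-\theta\mathcal K(1)$, $Z_-={\rm Tr}_k(x_-\rho)+\theta Y$, and their analogues for $x_+$. This yields

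$$
\dot Y_\alpha=(\mathcal L^*_{S^c}-\mu_\alpha)Y_\alpha+\sum_{k\in S}\big(g_k\mathcal J_kY_{\alpha\setminus k}+R_{k,\alpha}\big). \tag{S2}
$$

The terms are as follows.

- $\mathcal L^*_{S^c}$ is the Schrödinger-picture Lindblad generator of the system with the spins in $S$ removed.
- $\mu_\alpha$ is the sum over $k\in S$ of $\mu_k$, $\bar\mu_k$ or $\Gamma_k$, for the labels $-$, $+$, $z$, respectively. Thus ${\rm Re}\,\mu_\alpha\ge\kappa|S|$.
- For the same three labels, $\mathcal J_kY$ equals $-i(q_k\tau_-Y-p_kY\tau_-)$, $-i(p_k\tau_+Y-q_kY\tau_+)$ or $0$. Thus $\|\mathcal J_kY\|_1\le\|Y\|_1$.
- $R_{k,\alpha}$ collects the remaining terms. Those containing a word on the same set $S$ have coefficients at most $C_u|g_k|$. Those containing $\alpha\setminus k$ have coefficients at most $C_u|g_k||\theta_k|$.

Since $|\theta_k|/w_k\le C_u$, we have

$$
\|R_{k,\alpha}\|_1\le r\,w_\alpha\|\rho\|_w,\qquad r=C_u\max_k|g_k| .
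$$

For $u=0$, Eq. (S1) shows that one can take $r=2\max_k|g_k|$. We assume $r\le\kappa/4$, which for $u=0$ is the hypothesis of the Lemma.

Let $y_\alpha=\|Y_\alpha\|_1/w_\alpha$. The generator $\mathcal L^*_{S^c}$ cannot increase the trace norm, and $|g_k|/w_k\le\kappa/4$. The upper right derivative of $y_\alpha$ therefore obeys

$$
D^+y_\alpha\le-\kappa|S|\big(y_\alpha-\tfrac12\|\rho(t)\|_w\big).
$$

Whenever $\|\rho(t)\|_w>\|\rho(0)\|_1$, the maximum in Eq. (3) is attained only at nonempty words. At such times, $D^+\|\rho\|_w\le-(\kappa/2)\|\rho\|_w$. This proves the Lemma, and also its driven version under the condition $r\le\kappa/4$. ∎

## II. Size-independent relaxation

*Proof of Proposition 1:* In this Section, $C$ depends only on $b$ and $B$. In particular, it is independent of the parameters $T$ and $\delta$ below.

**Step 1: The control field.** Let $T\ge1$, $0<\delta<1/2$ and $T'=T+\delta$. On $[\delta,T-\delta]$, set $u(t)=(2/\delta)e^{-3it/\delta}$. We switch it on smoothly in $[0,\delta]$ and off in $[T-\delta,T]$. Let $U(t)$ be the unitary generated by $u\tau_++\bar u\tau_-$.

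On $[T,T']$, we append smooth pulses, vanishing at both ends, that implement $1$, $\tau_x$, $\tau_y$ or $\tau_z$ up to a phase. The last is an $x$ pulse followed by a $y$ pulse. This defines four protocols, which coincide up to time $T$.

On $[\delta,T-\delta]$, differentiation shows that

$$
U(t)=e^{-3it\tau_z/(2\delta)}\,e^{-it(4\tau_x-3\tau_z)/(2\delta)}\,U_0,
$$

with $U_0$ a constant unitary. The operator $\hat\tau_+=U^\dagger\tau_+U$ thus contains only the frequencies $3/\delta$ and $(3\pm5)/\delta$, none of which vanishes. The remaining intervals have total length $3\delta$. With $\hat\tau_-=\hat\tau_+^\dagger$, it follows that

$$
\Theta_\pm(t):=\int_0^t\hat\tau_\pm(t')\,{\rm d}t'\quad\text{satisfies}\quad\|\Theta_\pm(t)\|\le C\delta\quad\text{on }[0,T']. \tag{S3}
$$

**Step 2: The driven dynamics forgets its initial condition.** Let $\Psi$ be the average of the four driven channels of Sec. I at time $T'$. We show that $T$, $\delta$ and $g_*$ can be chosen so that

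$$
\|\Psi\Delta\|_1\le\tfrac18\|\Delta\|_w\qquad\text{for all traceless }\Delta. \tag{S4}
$$

Take $\|\Delta\|_w=1$. For a given protocol, let $\rho(t)$ be the driven evolution of $\Delta$, and define the $2\times2$ matrices

$$
c_\alpha=U^\dagger\,{\rm Tr}_{\rm bath}(x_\alpha\rho)\,U .
$$

By the driven Lemma 1, $\|c_\alpha\|_1\le w_\alpha$ as long as $r\le\kappa/4$.

The coupling to the spins outside $S$ equals

$$
\sum_{l\notin S}g_l\tau_+x_-^{(l)}+(u-u_S)\tau_++{\rm h.c.},\qquad u_S=\sum_{k\in S}g_k\theta_k .
$$

Enlarging $C_u$ if necessary, $|u_S|\le|S|r$. The term containing $u$ is removed by $U$. Tracing Eq. (S2) over the bath therefore gives

$$
\dot c_\alpha=(\hat{\mathcal L}^*_\tau(t)-\mu_\alpha)c_\alpha+E_\alpha+O(|S|\,r\,w_\alpha),
$$

$$
E_\alpha=-i\sum_{l\notin S}g_l\big([\hat\tau_+,c_{\alpha\cup(l,-)}]+[\hat\tau_-,c_{\alpha\cup(l,+)}]\big)+\sum_{k\in S}g_k\hat{\mathcal J}_kc_{\alpha\setminus k}.
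$$

Here $\hat{\mathcal L}_\tau^*(t)$ is the Lindblad generator of the isolated central spin in the rotating frame, and $\hat{\mathcal J}_k$ is $\mathcal J_k$ with $\tau_\pm\to\hat\tau_\pm$. We have $\sum_l|g_l|w_l\le\sqrt{bB}$, $|g_k|/w_k\le\kappa/4$ and $|\mu_\alpha|\le C|S|$. Consequently,

$$
\|\dot c_\alpha\|_1\le C(1+|S|)w_\alpha. \tag{S5}
$$

The term $E_\alpha$ is linear in $\hat\tau_\pm$. Let $I_\alpha$ be the same expression with $\hat\tau_\pm$ replaced by $\Theta_\pm$. Equations (S3) and (S5) give

$$
\|I_\alpha\|_1\le C\delta(1+|S|)w_\alpha,\qquad\|\dot I_\alpha-E_\alpha\|_1\le C\delta(1+|S|)^2w_\alpha .
$$

Thus $c_\alpha-I_\alpha$ evolves with $\hat{\mathcal L}^*_\tau-\mu_\alpha$, up to a source of norm at most $C(\delta+r)(1+|S|)^2w_\alpha$. For $S\ne\emptyset$, we have ${\rm Re}\,\mu_\alpha\ge\kappa$. Duhamel's formula and $(1+|S|)^2\le4^{|S|}$ then yield

$$
\|c_\alpha(T')\|_1\le C\eta\,4^{|S|}w_\alpha,\qquad\eta:=e^{-\kappa T}+\delta+r .
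$$

For the empty word, $A={\rm Tr}_{\rm bath}\rho(T)$ is traceless and is the same for all four protocols. By Eq. (S5), ${\rm Tr}_{\rm bath}\rho(T')=\tau_jA\tau_j+O(\delta)$, with $\tau_j\in\{1,\tau_x,\tau_y,\tau_z\}$. The average of $\tau_jA\tau_j$ over the four protocols is zero.

Since $u(T')=0$, the final $x_\alpha$ are the undriven ones. We have therefore shown, for all words, that

$$
\|{\rm Tr}_{\rm bath}(x_\alpha\Psi\Delta)\|_1\le C\eta\,4^{|S|}w_\alpha. \tag{S6}
$$

It remains to convert this into a trace-norm bound. The operators $1,x_+,x_-,x_z$ are orthogonal for the inner product ${\rm Tr}(\Omega_kX^\dagger X')$, with squared norms $1,q_k,p_k,p_kq_k$. Let $\nu=\min_kp_kq_k$, which by (H2) is bounded below in terms of $b$. Any bath operator $X=\sum_\alpha X_\alpha x_\alpha$ with $\|X\|\le1$ satisfies

$$
\sum_\alpha\nu^{|S|}|X_\alpha|^2\le{\rm Tr}(\Omega X^\dagger X)\le1 .
$$

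We pair such an $X$ with each of the four central-spin matrix elements of $\Psi\Delta$. The Cauchy-Schwarz inequality and Eq. (S6) give

$$
\|\Psi\Delta\|_1\le4C\eta\Big[\sum_\alpha(16/\nu)^{|S|}w_\alpha^2\Big]^{1/2}=4C\eta\prod_k\big(1+48w_k^2/\nu\big)^{1/2}\le4C\eta\,e^{24B/\nu}.
$$

We choose $T$ large and $\delta$ small, which fixes $C_u$. We then choose $g_*\le\kappa/8$ small enough that $r\le C_ug_*$ is as small as required. This proves Eq. (S4).

**Step 3: Thermal noise imitates the drive.** On each site,

$$
\Gamma_\downarrow\mathcal W_{\sigma_-}+\Gamma_\uparrow\mathcal W_{\sigma_+}=(\Gamma_\downarrow-\Gamma_\uparrow)\mathcal W_{\sigma_-}+\beta^2(\mathcal W_{\sigma_x}+\mathcal W_{\sigma_y}),\qquad\beta^2=\Gamma_\uparrow/2 .
$$

The last term results from averaging over the white-noise Hamiltonian $\beta(\dot W^x\sigma_x+\dot W^y\sigma_y)$, in the Stratonovich sense. Hence $\Phi_{T'}=\mathbb E[\Phi^W]$, where $W$ is a $2N$-dimensional Brownian motion and $\Phi^W$ is almost surely a channel.

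Adding the drive amounts to shifting $(\dot W_k^x,\dot W_k^y)$ by $({\rm Re}\,h_k,-{\rm Im}\,h_k)/\beta_k$. The Cameron-Martin theorem [13] states that Wiener measure shifted by a deterministic path $\phi$, with $\dot\phi\in L^2$, has a density with respect to the unshifted measure. This density has mean $1$ and second moment $\exp\int|\dot\phi|^2$. Averaging the four densities, we obtain

$$
\Psi=\mathbb E[Z\,\Phi^W],\qquad Z\ge0,\qquad\mathbb EZ=1,\qquad\mathbb EZ^2\le\Lambda .
$$

The constant $\Lambda\geq 1$ depends only on $b$ and $B$, because $\sum_k|h_k|^2/\beta_k^2\le C_u\sum_kg_k^2\le C_ub$.

Put $\xi=1/(16\Lambda)$ and $Z'=\min(Z,1/\xi)$. Then $\mathbb E(Z-Z')\le\xi\,\mathbb EZ^2\le1/16$. We decompose

$$
\Phi_{T'}=\mathbb E[(1-\xi Z')\Phi^W]+\xi\Psi-\xi\,\mathbb E[(Z-Z')\Phi^W].
$$

Both $1-\xi Z'$ and $Z-Z'$ are nonnegative. For traceless $\Delta$, Eq. (S4) therefore gives

$$
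\|\Phi_{T'}\Delta\|_1\le\Big(1-\xi+\frac\xi8\Big)\|\Delta\|_1+\frac\xi8\|\Delta\|_w\le(1-\xi)\|\Delta\|_1+\frac\xi4\|\Delta\|_w. \tag{S7}
$$

**Step 4: Iteration.** By Lemma 1, $\Phi_t$ does not increase $\|\cdot\|_w$. Iterating Eq. (S7) thus yields

$$
\|\Phi_{mT'}\Delta\|_1\le\big[(1-\xi)^m+\tfrac14\big]\|\Delta\|_w .
$$

Choose $m$ with $(1-\xi)^m\le1/4$, and set $t_0=mT'+(2\ln2)/\kappa$. Applying Lemma 1 to the last interval gives $\|\Phi_{t_0}\Delta\|_w\le\|\Delta\|_w/2$. The claimed bound follows with $\lambda=(\ln2)/t_0$.

Differences of stationary states are traceless, and so are eigenvectors of $\mathcal L^*$ with nonzero eigenvalue. This gives the last two assertions. ∎

Lemma 1 also implies $\|\rho_\infty\|_w=1$.

## III. Convergence of the dynamics

*Proof of Theorem 1:* In this Section, constants depend only on $b$ and $n$. We apply Lemma 1 and Proposition 1 with $b$ replaced by $2b$.

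**Step 1: Generating function.** Replace each collective operator $O_j$ in $G$ by $e^{s_jO_j}$, with $|s_j|\le1$, and call the result $F$. Then $G=\partial_{s_1}\cdots\partial_{s_n}F|_{s=0}$. By Cauchy's estimate, any bound on differences of $F$ that is uniform in $s$ also holds for $G$.

The exponentials factorize over the sites, so that

$$
F={\rm Tr}\Big[\Big(X\otimes\bigotimes_kA_k\Big)\,\Phi_t\Big(X''\varphi X'\otimes\bigotimes_k\iota_k\Big)\Big],\qquad\iota_k=A_k''\Omega_kA_k' .
$$

Here $A_k,A_k',A_k''$ are ordered products of single-site exponentials.

We define a *copy of spin $k$ with amplitude* $z\in\mathbb C$ as a spin with the same frequency and rates as spin $k$. Its coefficients $g_k,f_k,f_k'$ are multiplied by $z/v_k$, and its coefficients $e_k$ by $(z/v_k)^2$. The original spin has amplitude $v_k$, and a copy with amplitude zero drops out of $F$.

For $|z|\le1$, each of $A_k,A_k',A_k''$ has the form $1+zL+O(z^2)$, where $L$ is a linear combination of $\sigma_\pm$. Expand $A_k=A_k^0+\sum_{\ell=\pm,z}A_k^\ell x_\ell$. Since ${\rm Tr}(\Omega_kx_\ell)=0$, there is a constant $c_1\ge1$ such that

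$$
|A_k^0|,\ \|\iota_k\|_1\le1+c_1|z|^2,\qquad|A^\ell_k|,\ |{\rm Tr}(x_\ell\iota_k)|\le c_1|z| .
$$

For $\|\iota_k\|_1$, we used $\|\iota_k\|_1\le\|A_k''\Omega_k^{1/2}\|_2\|\Omega_k^{1/2}A_k'\|_2$.

Suppose that the amplitudes $z_k$ and the weights satisfy $w_k\ge c_1|z_k|$ and $\sum_kw_k^2\le B$. Expanding in words then gives

$$
\Big\|X''\varphi X'\otimes\bigotimes_k\iota_k\Big\|_w\le C,\qquad
\Big|{\rm Tr}\Big[\Big(X\otimes\bigotimes_kA_k\Big)\rho\Big]\Big|\le\|\rho\|_w\prod_k\big(1+c_1|z_k|^2+3c_1|z_k|w_k\big)\le C\|\rho\|_w. \tag{S8}
$$

Unless stated otherwise, we take $w_k=c_2v_k$ with $c_2=\max(c_1,16b)$, and $B=c_2^2b+2$.

**Step 2: Splitting one spin.** Replace spin $k$ by two copies with amplitudes $z_1,z_2$, and give both the weight $1$. The resulting function $F(z_1,z_2)$ is entire and symmetric. It is even in each variable, as one sees by conjugating that copy with $\sigma_z$.

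Let $\Phi^0_t$ be the evolution in which the two copies are present but not coupled to the central spin. For small $v_*$, this system satisfies the hypotheses with $2b$ in place of $b$. Hence Lemma 1 applies to it, and under (H2) so does Proposition 1.

The full generator differs from that of $\Phi_t^0$ by the commutator map $\mathcal V$ associated with the two couplings. The range of $\mathcal V$ is traceless, also for complex amplitudes. Moreover,

$$
\|\mathcal V\rho\|_w\le3(|z_1|+|z_2|)\,\|\rho\|_w .
$$

For words containing a copy, this follows from Eq. (S1) and the unit weight of that copy. For the other words, it follows from $\|\tau_+\sigma_-+\tau_-\sigma_+\|=1$.

Let $z_*=\min(1/c_1,\lambda/24)$ and $|z_1|,|z_2|\le z_*$. Duhamel's formula $\rho(t)=\Phi_t^0\rho(0)+\int_0^t\Phi^0_{t-t'}\mathcal V\rho(t')\,{\rm d}t'$ gives

$$
\sup_{t'\le t}\|\rho(t')\|_w\le\|\rho(0)\|_w+\frac{12z_*}{\lambda}\sup_{t'\le t}\|\rho(t')\|_w .
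$$

Thus $\|\rho(t)\|_w\le2\|\rho(0)\|_w$ for all $t$. By Eq. (S8), $|F(z_1,z_2)|\le C$ on this polydisc, uniformly in time.

Write $F=\sum_{i,j\ge0}F_{ij}z_1^{2i}z_2^{2j}$. Then $F_{10}=F_{01}$ and $|F_{ij}|\le Cz_*^{-2(i+j)}$. The terms with $i+j\le1$ take the same value at $(v_k,0)$ and at $(v_k/\sqrt2,v_k/\sqrt2)$. Therefore, for $v_k\le z_*/2$,

$$
\big|F(v_k,0)-F(v_k/\sqrt2,v_k/\sqrt2)\big|\le C(v_k/z_*)^4. \tag{S9}
$$

For part (i), we take $v_*\le z_*/2$.

For part (ii), we instead set $z_*=\min(1/c_1,1/(1+t))$. Lemma 1 alone gives $\|\rho(t)\|_w\le e^{6z_*t}\|\rho(0)\|_w$, and Eq. (S9) follows as before. If $v_k>z_*/2$, it holds trivially. Indeed, both terms on its left are bounded by a constant, by Lemma 1 and Eq. (S8) with the default weights.

**Step 3: Repeated splitting.** Splitting preserves $\sum_kg_k^2$ and $\sum_kv_k^2$, and does not increase $\max_kv_k$. Hence Eq. (S9) applies, with the same constants, to every intermediate system.

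Let $G_M$ be the correlation function in which each spin is replaced by $M=2^m$ copies of amplitude $v_k/\sqrt M$. Splitting these copies one at a time changes $G_M$ by at most $Cz_*^{-4}M^{-1}\sum_kv_k^4$. Summing over $m$, we find

$$
|G(t)-G_M(t)|\le2Cz_*^{-4}\sum_kv_k^4\qquad\text{for all }M=2^m. \tag{S10}
$$

**Step 4: The infinitely split bath.** We now show that $G_M(t)\to\tilde G(t)$ for fixed $N$ and $t$.

Expand $G_M$ in a Dyson series in $H_{\rm int}$. Order $j$ is a time-ordered integral of $4^j$ terms. Each is the product of a central-spin factor, of modulus at most one, and a correlation function of the uncoupled bath. The latter contains $j$ insertions of the bath coupling operators, acting from the left or from the right.

Replace the $i$th insertion by its exponential, with parameter $\zeta_i$. The bath correlation function is then the derivative $\partial_{s_1}\cdots\partial_{s_n}\partial_{\zeta_1}\cdots\partial_{\zeta_j}$, at zero, of

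$$
\prod_k\psi_k\big(v_k/\sqrt M\big)^M ,
$$

where $\psi_k(z)$ is the corresponding expression for one copy with amplitude $z$.

The function $\psi_k$ is even, and $\psi_k(0)=1$. Its Taylor coefficients are dominated by those of $e^{Dz+nz^2}$, where $D=n+\sum_i|\zeta_i|$. Keeping only even powers, we obtain

$$
|\psi_k(z)|\le\cosh(D|z|)\,e^{n|z|^2}\le e^{(D^2/2+n)|z|^2}.
$$

Cauchy's estimate with $|\zeta_i|=j^{-1/2}$ bounds the $j$th Dyson term by $C^{j+1}j^{j/2}t^j/j!$. This is summable and independent of $M$.

As $M\to\infty$, the product converges to $\exp[\sum_kv_k^2\psi_k''(0)/2]$, locally uniformly in $s$ and $\zeta$. The exponent is fixed by $\Omega_k(\sigma_z)=-\varepsilon_k$ and by the free two-point functions. The nonzero ones are

$$
\Omega_k\big(\sigma_-(t)\sigma_+\big)=q_ke^{-\mu_kt},\qquad\Omega_k\big(\sigma_+\sigma_-(t)\big)=p_ke^{-\mu_kt},
$$

and their complex conjugates. These are also the two-point functions of $\sqrt{\varepsilon_k}\,a_k$ in $\tilde\Omega$. The free modes are Gaussian, so the limit is exactly their generating function.

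By dominated convergence, $G_M(t)$ tends to the Dyson series of $\tilde G(t)$. This series converges absolutely for every $t$, and defines the evolution of the unbounded operators in Eq. (4). Letting $M\to\infty$ in Eq. (S10) proves part (ii), and Eq. (5) for finite $t$.

Finally, apply Proposition 1 to $\rho(0)-{\rm Tr}[\rho(0)]\rho_\infty$. With Eq. (S8), it gives $|G_M(t)-G_M(t')|\le Ce^{-\lambda\min(t,t')}$, uniformly in $M$. This bound passes to $\tilde G$. Both long-time limits therefore exist and are approached exponentially, and Eq. (5) extends to $t=\infty$. ∎

## IV. Non-Gaussianity at stationarity

*Proof of Theorem 2:* Take $w_k=w=4|g_0|/(\kappa\sqrt N)$, with $N$ large. We have

$$
e^{sQ_N}=\bigotimes_k\big[\cosh(s/\sqrt N)+\sinh(s/\sqrt N)\,(x_++x_-)\big].
$$

Expanding in words and using $\|\rho_\infty\|_w=1$, we find

$$
\big|{\rm Tr}(\rho_\infty e^{sQ_N})\big|\le\big(|\cosh(s/\sqrt N)|+2w|\sinh(s/\sqrt N)|\big)^N\xrightarrow{N\to\infty}e^{{\rm Re}(s^2)/2+8|g_0||s|/\kappa}.
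$$

These entire functions are bounded on compact sets, uniformly in $N$. By Theorem 1, their Taylor coefficients converge to those of $\langle e^{sQ}\rangle$. This proves convergence in distribution and Eq. (6).

If $Q$ is Gaussian with variance $V$, the left side of Eq. (6) is $|\exp[(V-1)s^2/2+s\langle Q\rangle]|$. Letting $s\to\infty$ along the real and imaginary axes forces $V=1$.

Next, we show that $V={\rm Var}\,Q$ is real analytic in the five central-spin parameters. A complex change $\epsilon$ of these parameters adds to $\mathcal L^*$ a map $\mathcal V$ with traceless range. Its norm with respect to $\|\cdot\|_w$ is at most $C|\epsilon|$. On traceless operators, $\mathcal G=\int_0^\infty\Phi_t\,{\rm d}t$ has norm at most $2/\lambda$. The series

$$
\sum_{j\ge0}(\mathcal G\mathcal V)^j\rho_\infty
$$

thus converges on an $N$-independent complex neighborhood, where its norm is at most $2$. It has unit trace and is annihilated by $\mathcal L^*+\mathcal V$. For physical parameters, it is therefore the perturbed stationary state.

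By Eq. (S8), the first two moments of $Q_N$ extend to holomorphic functions on this neighborhood, bounded uniformly in $N$. They converge for physical parameters, so Vitali's theorem shows that $V$ is analytic, up to the boundary of the parameter set. This set is convex. Hence either $V\equiv1$, or $\{V=1\}$ is a closed set of measure zero.

To exclude the first case, take $H_\tau=0$, $\gamma_\uparrow=0$ and $\gamma_\downarrow>0$. Write $\Gamma=\Gamma_\uparrow+\Gamma_\downarrow$ and $\bar n=p/\varepsilon>0$. For every polynomial $X$, both $\langle X\rangle_t$ and its derivative $\langle\tilde{\mathcal L}[X]\rangle_t$ converge as $t\to\infty$. Hence $\langle\tilde{\mathcal L}[X]\rangle=0$ at stationarity.

Phase symmetry gives $\langle a\rangle=\langle a^2\rangle=0$. Choosing $X=a^\dagger a+\tau_+\tau_-$, we obtain $\Gamma(\langle a^\dagger a\rangle-\bar n)=-\gamma_\downarrow\langle\tau_+\tau_-\rangle$. Since $\varepsilon(2\bar n+1)=1$,

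$$
V=\varepsilon\big(2\langle a^\dagger a\rangle+1\big)=1-\frac{2\varepsilon\gamma_\downarrow}{\Gamma}\langle\tau_+\tau_-\rangle .
$$

Suppose that $\langle\tau_+\tau_-\rangle=0$. Then $\langle a^\dagger a\rangle=\bar n$. Consider

$$
\tilde{\mathcal L}[\tau_+a]=ig_0\sqrt\varepsilon\,\big[a^\dagger a-\tau_+\tau_-(a^\dagger a+aa^\dagger)\big]-\frac{\gamma_\downarrow+\Gamma}{2}\,\tau_+a .
$$

By the Cauchy-Schwarz inequality, all terms containing $\tau_+$ have zero expectation. Stationarity would then require $g_0\sqrt\varepsilon\,\bar n=0$, which is false. Thus $V<1$ at this point. ∎

## V. Further bounds and extensions

*Proof of Eq. (7):* Consider one splitting step for the reduced map. We expand in the coupling of the original spin, or of its two copies, around the evolution in which that coupling is switched off. By symmetry and evenness, the two expansions agree through third order.

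In both cases, the coupling Hamiltonian has norm $|g_k|$. For the two copies, this holds because their collective ladder operators have norm $\sqrt2$. All propagators are channels, so each Duhamel remainder has diamond norm at most $(2|g_k|t)^4/4!$. One splitting therefore costs at most $(4/3)g_k^4t^4$.

Summing over all splittings, as in Step 3 of Sec. III, doubles this constant. Step 4 of that Section identifies the limit, and uses no lower bound on the rates. ∎

*Multi-time functions:* Multiplication by a central-spin operator of norm at most one commutes with every $Y_\alpha$, and does not increase $\|\cdot\|_w$. In Step 2 of Sec. III, each additional time interval thus contributes a factor of at most $2$ in part (i). In part (ii), the exponential bounds combine into one involving the total time. In Step 4, the insertions only modify the central-spin factors. The bounds of Theorem 1 follow, with constants that also depend on the number of insertions.

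*Unpolarized baths:* Suppose that $\gamma_\uparrow,\gamma_\downarrow\ge1/b$ and $1/b\le\Gamma^k_{\uparrow,\downarrow}\le b$. In Sec. II, set $\theta_k=h_k=0$ and apply the Hamiltonian $u\tau_++\bar u\tau_-$ directly to the central spin. Lemma 1 is unaffected, and Step 2 of that Section holds with $u_S=0$.

In its Step 3, we use the central dissipator, which contains $\tfrac12\min(\gamma_\uparrow,\gamma_\downarrow)(\mathcal W_{\tau_x}+\mathcal W_{\tau_y})$. Shifting the corresponding white noise produces the control, again at an $N$-independent cost.

In Sec. III, the emergent model enters only through its two-point functions. For any $\varepsilon_k$, these are reproduced by $\sigma_-^{(k)}\to\sqrt{q_k}\,a_{k,1}+\sqrt{p_k}\,a_{k,2}^\dagger$. The two modes start in the vacuum, have frequencies $\omega_k$ and $-\omega_k$, and decay at rate $\Gamma_k$. With this emergent model, Proposition 1 and Theorem 1 hold as stated.
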